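# Optimal Locality of Generalized Gibbs Ensembles for Quantum Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized Gibbs ensemble requires a complete set of conserved charges. We determine how local such a set can be in massive relativistic field theories with diagonal factorized scattering, working within the form factor bootstrap. Charges of finite range are complete if and only if there are no bound states. When the fusion angles are rational multiples of $\pi$, charges with tails $\exp(-\kappa|x|^\beta)$ are complete if and only if $\beta$ lies below a threshold fixed by the fusion rules. In the ADET theories with Coxeter number $h$ the threshold is $h/(h-2)$, and every charge at or above it is ultra-local. For the Ising model in a magnetic field it equals $15/14$.

*Introduction.* Isolated integrable systems retain a detailed memory of their initial state, as experiments on one-dimensional Bose gases have shown [1,2]. Their local properties at late times are expected to follow from a generalized Gibbs ensemble (GGE) [3],
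$$
\varrho_{\rm GGE}=Z^{-1}\exp\Big(-\sum_n\lambda_nQ_n\Big).\tag{1}
$$
The charges $Q_n$ face two competing demands. They should be as local as possible. They must also be *complete*: their expectation values have to fix the root densities that specify the representative eigenstate [4].

In the XXZ chain the strictly local charges are incomplete because of bound states [5,6], and charges with exponential tails repair this [7,8]. For quantum field theories, Essler, Mussardo and Panfil [9] showed that the usual ultra-local charges are incomplete even without interactions. They proposed adding charges whose densities are supported on intervals of finite length. They constructed these for the Majorana fermion and obtained their eigenvalues for the repulsive Bose gas. Later work treated truncated ensembles in the Ising theory [10], operator expressions in the strongly coupled Bose gas [11], and the repulsive sine-Gordon model [12]. These works leave open whether such charges exist in a relativistic theory whose particles fuse, and what should replace them if they do not.

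Here we answer both questions for diagonal scattering. Say that a charge is of *class* $\beta>1$ if it has tails $\exp(-\kappa|x|^\beta)$, in a sense made precise below. We establish three results.

**(i)** Finite-range charges are complete if and only if there are no bound states. On any particle that takes part in a fusion, the eigenvalue of a finite-range charge is a Laurent polynomial in $e^\theta$, where $\theta$ is the rapidity.

**(ii)** If the fusion angles are rational multiples of $\pi$, the charges of class $\beta$ are complete if and only if
$$
\beta<\beta_*=\frac{\pi}{\pi-w}.\tag{2}
$$
The angle $w\in[0,\pi]$ is obtained from the fusion rules by finite-dimensional linear algebra.

**(iii)** In the ADET theories with Coxeter number $h\ge3$ one has $\beta_*=h/(h-2)$, and every charge of class $\beta\ge\beta_*$ is ultra-local.

In all the incomplete cases, the charges fail to identify even a thermal state.

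*Locality of conserved charges.* Consider $r$ species of particles, with antiparticles $\bar a$, energies $E_a=m_a\cosh\theta$ and momenta $p_a=m_a\sinh\theta$. We write $\theta=\xi+iy$, so that $\operatorname{Im}p_a=m_a\cosh\xi\sin y$. As in Ref. [9], a charge $Q[\varepsilon]$ acts on asymptotic states with eigenvalue $\sum_j\varepsilon_{a_j}(\theta_j)$. Its value per unit length in a macrostate with integrable root densities $\rho_a$ is
$$
\langle Q[\varepsilon]\rangle=\sum_a\int d\theta\,\varepsilon_a(\theta)\rho_a(\theta).\tag{3}
$$

We express locality through the form factors $F^A_{a_1\dots a_n}=\langle0|A|\theta_1,\dots,\theta_n\rangle$ [13,14]. For a localized operator $A$ they are meromorphic, with poles only at fixed rapidity differences, and they obey the exchange, cyclicity, crossing and residue equations. In particular,
$$
\langle a,\theta|A|0\rangle=F^A_{\bar a}(\theta+i\pi),\qquad
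\operatorname*{Res}_{\theta'=\theta}F^A_{ab}(\theta'+iu,\theta-iu')=i\Gamma_{ab}^cF^A_c(\theta).\tag{4}
$$
The second equation holds for each fusion $ab\to c$. Here $\Gamma^c_{ab}\ne0$, and the fusion angles satisfy $u,u'>0$ and $u+u'<\pi$. The fusion $ba\to c$ has $u$ and $u'$ exchanged.

Localization in $[-\alpha,\alpha]$ is expressed by the bound
$$
|F^A_{a_1\dots a_n}|\le C\exp\Big(N\sum_j|\xi_j|+\alpha Y\Big),\qquad Y=\sum_j|\operatorname{Im}p_{a_j}(\theta_j)|.\tag{5}
$$
It is required for bounded $y_j$ at a fixed distance from the possible poles, and $C,N$ may depend on $n$. Point-like fields have $\alpha=0$. For a single species without bound states, a characterization of this Paley–Wiener type is a theorem [15]. In general we take it as the bootstrap definition of localization. We assume that each particle is created from the vacuum by some point-like field of definite Lorentz spin.

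Now let $A=\sum_\ell A_\ell$, where $A_\ell$ obeys the form factor equations and (5) with $\alpha=\ell$, a common $N$, and $C\propto e^{-\kappa\ell^\beta}$. Since $\sum_\ell e^{\ell Y-\kappa\ell^\beta}\le Ce^{\tau Y^\nu}$ for some $\tau$, the operator $A$ obeys the same equations and (5) with the replacement
$$
\alpha Y\to\tau Y^\nu,\qquad \frac1\beta+\frac1\nu=1.\tag{6}
$$
We call any operator with these two properties an operator of class $\beta$.

A charge $Q$ has range $\alpha$, or class $\beta$, if $[Q,O(0)]$ is localized in $[-\alpha,\alpha]$, or is of class $\beta$, for every point-like field $O$. The integral of a density supported on an interval of length $\alpha$ has range $\alpha$, so the notion used in Ref. [9] is included. In the Supplementary Material we construct densities and show that the complete families found below have the stated decay in position space.

These definitions reduce to conditions on the eigenvalues. *The charge $Q[\varepsilon]$ is of class $\beta$ if and only if the $\varepsilon_a$ are entire and*
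$$
\varepsilon_{\bar a}(\theta+i\pi)=-\varepsilon_a(\theta),\qquad
\varepsilon_c(\theta)=\varepsilon_a(\theta+iu)+\varepsilon_b(\theta-iu')\quad\text{for all } ab\to c,\tag{7}
$$
$$
|\varepsilon_a(\theta)|\le C\exp\big(N|\xi|+\tau|\operatorname{Im}p_a|^\nu\big).\tag{8}
$$
*For range $\alpha$, the last term in the exponent is $\alpha|\operatorname{Im}p_a|$.*

To see this, note that $F^{[Q,O]}=-\big(\sum_j\varepsilon_{a_j}(\theta_j)\big)F^O$. Choosing $O$ with $F^O_a\propto e^{s\theta}$ nonzero shows that $\varepsilon_a$ is entire and obeys (8). Applying (4) to both $O$ and $[Q,O]$ gives (7). Conversely, (7) makes $\sum_j\varepsilon_{a_j}(\theta_j)$ a symmetric, $2\pi i$-periodic function that is conserved at every annihilation or fusion vertex. Multiplying by it therefore preserves the form factor equations, and (8) gives the required bound.

For $\varepsilon\propto e^{s\theta}$, Eq. (7) is Zamolodchikov's charge bootstrap [16], and the multiplication rule is also standard [17]. The ultra-local charges, those with $\alpha=0$, are the solutions that are Laurent polynomials in $e^\theta$. We allow complex $\varepsilon$, because $\overline{\varepsilon(\bar\theta)}$ satisfies the same conditions and so Hermitian parts stay in the same class. The problem is now to decide when the solutions of (7) and (8) determine $\rho$ through (3).

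*Theories without bound states.* Only the crossing condition is present, and
$$
\varepsilon^-_b=\delta_{ba}e^{i\alpha p_a}-\delta_{b\bar a}e^{-i\alpha p_a},\qquad
\varepsilon^+_b=E_a\big(\delta_{ba}e^{i\alpha p_a}+\delta_{b\bar a}e^{-i\alpha p_a}\big)\tag{9}
$$
define charges of range $|\alpha|$ for each species $a$. Write $n_a(p)\,dp=\rho_a\,d\theta$. As distributions in $\alpha$, the expectation values are the Fourier transforms of $n_a(p)-n_{\bar a}(-p)$ and $E_a[n_a(p)+n_{\bar a}(-p)]$. They determine every $\rho_a$.

For one self-conjugate species, (9) reproduces the Majorana eigenvalues of Ref. [9], which are also attributed in Ref. [10] to Doyon [18]. They thus keep their finite range in interacting theories such as the sinh-Gordon model, and no lattice regularization is needed to see this.

*Theories with bound states.* A *relation of width* $w$ is an identity
$$
\sum_{k=0}^dc_k\cdot\varepsilon(\theta+i\phi_k)=0,\qquad -\frac w2=\phi_0<\dots<\phi_d=\frac w2,\tag{10}
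$$
that holds for all solutions of (7), with vectors $c_k\in\mathbb C^r$ not all zero. After a shift of $\theta$, each fusion is a relation of width $u+u'<\pi$. We first show that *a relation of width $w<\pi$ makes the charges of class $\beta$ incomplete whenever $\nu\le\pi/w$.*

For such a charge define
$$
\Phi(\theta)=\sum_{k:\ y+\phi_k>0}c_k\cdot\varepsilon(\theta+i\phi_k).\tag{11}
$$
This function vanishes for $y<-w/2$, and by (10) also for $y>w/2$. It is analytic except on the lines $y=-\phi_k$, where it jumps by $c_k\cdot\varepsilon(\xi)$. The bound (8) would allow it to grow doubly exponentially in $\xi$. However, a Phragmén–Lindelöf argument, given in the Supplementary Material, shows that
$$
|\Phi(\theta)|\le Ce^{M|\xi|}\tag{12}
$$
for some $M$.

Take $g(\theta)=\exp(-\cosh\mu\theta)$ with $1<\mu<\pi/w$. It decays doubly exponentially throughout $|y|\le w/2$. Applying Cauchy's theorem to $g\Phi$ between each pair of adjacent lines and adding the results gives
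$$
\sum_a\int d\theta\,\varepsilon_a(\theta)f_a(\theta)=0,\qquad f(\theta)=\sum_kc_k\,g(\theta-i\phi_k).\tag{13}
$$
For $w=0$ this follows at once from (10). The function $f$ is the same for all charges of the class. It is nonzero, since its Fourier transform is $\hat g(\omega)\sum_kc_ke^{\omega\phi_k}$. Its real and imaginary parts both satisfy (13), so we may take $f$ real.

The densities $\rho$ and $\rho+\lambda f$ therefore have the same charges. It remains to check that both can be physical. Let $\rho$ be thermal at temperature $T>0$. Then $\rho_a\ge{\rm const}\cdot e^{-E_a/T}$, and the hole densities are bounded below by a positive constant. Since $\mu>1$, the function $f_a$ decays faster than $e^{-E_a/T}$. The Bethe equations change the hole densities by $\lambda(\varphi*f-f)$, with $\varphi$ the scattering kernel, and this is bounded. Hence $\rho+\lambda f$ is an admissible macrostate for all small $\lambda$. The deformation used in Ref. [9] decays only like $e^{-\theta^2/4}$ and cannot be added to a thermal state.

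A finite-range charge is of class $\beta$ for every $\beta$. A single fusion therefore makes the finite-range charges incomplete.

To finish the proof of (i), apply (12) to the fusion $ab\to c$. In the lowest strip $\Phi$ is a translate of $\varepsilon_a$, so $|\varepsilon_a|\le Ce^{M|\xi|}$ for $0\le y\le u$. The same bound holds on $y=\pi$, where $\operatorname{Im}p_a=0$. Between these lines a finite-range eigenvalue grows at most like $\exp(Ce^{|\xi|})$, and the width $\pi-u$ is less than $\pi$. The Phragmén–Lindelöf principle, applied to $\varepsilon_ae^{\mp M\theta}$ for $\pm\xi\ge0$, extends the bound to $0\le y\le\pi$. The same argument for $\overline{\varepsilon(\bar\theta)}$ covers $-\pi\le y\le0$. Being entire and $2\pi i$-periodic, $\varepsilon_a$ is then a Laurent polynomial in $e^\theta$. So is $\varepsilon_b$, by symmetry, and hence so is $\varepsilon_c$.

*Complete sets of charges.* Suppose now that all fusion angles are multiples of $\Delta=\pi/K$, with $K$ an integer. Let $\mathcal S$ be the space of sequences $\sigma:\mathbb Z\to\mathbb C^r$ that satisfy the discrete form of (7),
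$$
\sigma_{\bar a}(k+K)=-\sigma_a(k),\qquad \sigma_c(k)=\sigma_a(k+u/\Delta)+\sigma_b(k-u'/\Delta).\tag{14}
$$
These sequences have period $2K$, and $\mathcal S$ is invariant under shifts of $k$. Let $d$ be the largest number of consecutive sites on which the values of $\sigma\in\mathcal S$ can be prescribed arbitrarily. Crossing gives $d\le K$. The angle in (2) is
$$
w=d\,\Delta.\tag{15}
$$

By the definition of $d$, the values on $d+1$ consecutive sites obey a nontrivial linear constraint. For every solution of (7) and every $\theta$, the sequence $k\mapsto\varepsilon(\theta+ik\Delta)$ belongs to $\mathcal S$. There is therefore a relation of width $w$. Since $\beta\ge\beta_*$ is equivalent to $\nu\le\pi/w$, this proves the negative half of (ii).

For the positive half, let $\pi/\nu<w$. We use the Mittag-Leffler function $\mathcal E(z)=\sum_{n\ge0}z^n/\Gamma(1+n/\nu)$. It is entire, obeys $|\mathcal E(z)|\le Ce^{|z|^\nu}$, is bounded for $|\arg z|\ge\pi/2\nu$, and is asymptotic to $\nu e^{z^\nu}$ on rays with $|\arg z|<\pi/2\nu$ [19].

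Let $R_k$ be the ray $\arg z=-k\Delta$. Take $\sigma\in\mathcal S$ vanishing for $m<k<m+d$, and a point $\zeta$ in the open sector of angle $w$ between $R_m$ and $R_{m+d}$. Strictly between these two rays, choose a closed sector of angle $\pi/\nu$ that has $\zeta$ in its interior. Let $\phi$ be the direction of its bisector. For large $\Lambda>0$ set
$$
\varepsilon(\theta)=\sum_{k=0}^{2K-1}\sigma(k)\,\chi_\Lambda(e^{\theta-ik\Delta}),\qquad
\chi_\Lambda(z)=\frac z{\zeta-z}\left[1-\frac{\mathcal E(\Lambda e^{-i\phi}z)}{\mathcal E(\Lambda e^{-i\phi}\zeta)}\right].\tag{16}
$$

These charges are of class $\beta$. The function $\chi_\Lambda$ is entire, and (7) follows from (14) by shifting $k$. All rays with $\sigma(k)\neq0$ lie at a positive angle from the closed sector, outside which $\chi_\Lambda$ is bounded. Thus $\varepsilon$ is bounded in a strip $|y|\le\eta$, and by crossing in the translates of this strip by multiples of $i\pi$. Everywhere else $|\operatorname{Im}p_a|\ge\frac12m_a|e^\theta|\sin\eta$, so the growth bound on $\mathcal E$ gives (8). The eigenvalues are bounded on the real line, so the expectation values are finite in every state of finite density.

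As $\Lambda\to\infty$, the function $\chi_\Lambda(z)$ tends to $z/(\zeta-z)$ uniformly on the contributing rays. The expectation values of the charges (16) therefore determine
$$
X_\sigma(\zeta)=\sum_{k=0}^{2K-1}\int d\theta\,\frac{e^{\theta-ik\Delta}}{\zeta-e^{\theta-ik\Delta}}\;\sigma(k)\cdot\rho(\theta).\tag{17}
$$

The restriction on $\sigma$ can be removed by linearity. Let $\zeta$ lie strictly between $R_j$ and $R_{j+1}$. For $m\le j<n$, let $\mathcal S(m,n)$ consist of the solutions that vanish for $m<k<n$. Then $\mathcal S(j,j+1)=\mathcal S$, and we have just determined $X_\sigma(\zeta)$ on all such spaces with $n-m=d$.

Suppose that $n-m<d$ and $\sigma\in\mathcal S(m,n)$. There are at most $d$ sites in $m,\dots,n$, so some $\sigma'\in\mathcal S$ vanishes on $m,\dots,n-1$ and equals $\sigma(n)$ at $n$. Writing $\sigma=\sigma'+(\sigma-\sigma')$ shows that
$$
\mathcal S(m,n)=\mathcal S(m-1,n)+\mathcal S(m,n+1).\tag{18}
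$$
By iteration, the spaces with $n-m=d$ span $\mathcal S$. Hence $X_\sigma(\zeta)$ is determined for all $\sigma\in\mathcal S$ and all $\zeta$ off the rays. Its jump across $R_0$ is
$$
X_\sigma(e^{\theta-i0})-X_\sigma(e^{\theta+i0})=2\pi i\,\sigma(0)\cdot\rho(\theta).\tag{19}
$$
Since $d\ge1$, the vector $\sigma(0)$ is arbitrary, and (19) recovers every root density. This proves (ii). Reading off root densities from boundary values of analytic functions parallels the string-charge duality of spin chains [8].

*ADET theories.* These are the minimal and affine Toda scattering theories attached to the simply laced Dynkin diagrams and to the tadpole diagrams $T_n=A_{2n}/\mathbb Z_2$. We use the following known facts [20–22]. The fusion angles are multiples of $\pi/h$. The incidence matrix $G$ of the diagram is symmetric, with eigenvalues $2\cos(\pi s/h)$ for certain integers $0<s<h$. For any integer $s$, the function $ve^{s\theta}$ solves (7) precisely when $Gv=2\cos(\pi s/h)\,v$.

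Take $K=h$ and expand (14) in the characters $e^{i\pi sk/h}$. The facts just listed show that $\mathcal S$ is the full solution space of the recursion $\sigma(k+1)+\sigma(k-1)=G\sigma(k)$. Two consecutive values are free and determine the rest. Thus $d=2$, $w=2\pi/h$, and
$$
\beta_*=\frac h{h-2}.\tag{20}
$$

Every solution of (7) obeys
$$
\varepsilon_a(\theta+i\pi/h)+\varepsilon_a(\theta-i\pi/h)=\sum_bG_{ab}\,\varepsilon_b(\theta),\tag{21}
$$
which for each $a$ is a relation of width $2\pi/h$. The function (11) equals $\varepsilon_a(\theta+i\pi/h)$ in the lower strip and $-\varepsilon_a(\theta-i\pi/h)$ in the upper one. For $\beta\ge\beta_*$, the estimate (12) then gives $|\varepsilon_a|\le Ce^{M|\xi|}$ for $|y|\le\pi/h$ and all $a$. Equation (21) carries this bound over a full period in finitely many steps. So $\varepsilon$ is a Laurent polynomial, which proves (iii).

| Theory | Diagram | $h$ | $\beta_*$ |
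|---|---|---|---|
| Lee–Yang | $T_1$ | 3 | 3 |
| Three-state Potts, thermal | $A_2$ | 3 | 3 |
| Tricritical Potts, thermal | $E_6$ | 12 | 6/5 |
| Tricritical Ising, thermal | $E_7$ | 18 | 9/8 |
| Ising in a magnetic field | $E_8$ | 30 | 15/14 |

*Discussion.* The best locality available to a complete GGE is fixed by the fusion rules alone. The finite-range charges of Ref. [9] extend to all diagonal theories without bound states. With a bound state, no choice of lattice regularization can produce a complete finite-range family. In the $E_8$ theory even Gaussian tails allow nothing beyond the ultra-local charges, whereas the explicit charges (16) are complete for every $\beta<15/14$.

The obstruction has a simple interpretation. The constituents of a moving bound state carry imaginary momenta proportional to its energy, so an eigenvalue such as $e^{i\alpha p}$ becomes exponentially large on a fast bound state. In a Galilean theory these imaginary parts do not grow with the velocity.

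Our results are statements within the form factor bootstrap, with locality defined by (4)–(6). As in Ref. [9], completeness means that the root densities are determined. We have not addressed the dynamics of relaxation.

Several questions remain. First, for irrational fusion angles we have shown incompleteness whenever $\beta\ge\pi/(\pi-u-u')$ for some fusion, but we have no matching construction. Second, non-diagonal theories with breathers would require combining our analysis with the magnonic charges of Ref. [12]. Finally, one would like to know how fast truncated ensembles built from (16) converge.

## Supplementary Material

We prove the estimate (12), construct densities for the charges, and derive their decay in position space.

### Proof of the growth estimate

We use the Phragmén–Lindelöf principle in the following form. Suppose a function is analytic in a half-strip of width $W$, continuous up to the boundary, and of size $O(\exp(Ce^{\mu|\xi|}))$ with $\mu<\pi/W$. Then its modulus is at most its supremum on the boundary.

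Let $0<w<\pi$. The bound (8) remains true when $\nu$ is increased, so we may set $\nu=\pi/w>1$. On a disc of radius $e^{-|\xi|}$ about a real point $\xi$, the quantity $|\operatorname{Im}p_a|$ is bounded. Cauchy's estimate therefore gives $|\varepsilon'(\xi)|\le Ce^{(N+1)|\xi|}$.

Choose an integer $M\ge N+2$. In the strip $|y|\le w/2$ the function $|\cosh\theta|$ is comparable to $e^{|\xi|}$. The jumps of $\Phi/\cosh^M\theta$ are
$$
J_k(\xi)=\frac{c_k\cdot\varepsilon(\xi)}{\cosh^M(\xi-i\phi_k)}.
$$
They decay exponentially together with their first derivatives, so their Cauchy integrals are bounded and have continuous boundary values. The function
$$
D(\theta)=\frac{\Phi(\theta)}{\cosh^M\theta}-\sum_k\int\frac{d\xi'}{2\pi i}\,\frac{J_k(\xi')}{\xi'-i\phi_k-\theta}\tag{S1}
$$
has no jumps. It is analytic in the strip and continuous up to its edges, and it suffices to show that it is bounded.

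Let $t=w/2-|y|$ be the distance to the nearer edge. Near the lower edge $\Phi=c_d\cdot\varepsilon(\theta+iw/2)$. Near the upper edge, (10) gives $\Phi=-c_0\cdot\varepsilon(\theta-iw/2)$. In both cases $\varepsilon$ is evaluated at distance $t$ from the real axis, where $|\operatorname{Im}p_a|\le m_ae^{|\xi|}t$. Hence
$$
|D(\theta)|\le C_1\exp\big(\tau_1t^\nu e^{\nu|\xi|}\big).\tag{S2}
$$
Away from the edges $t$ is bounded below, so after increasing $\tau_1$ this holds in the whole strip.

For $\epsilon>0$ and $\xi\ge0$ put $D_\epsilon=D\exp(-\epsilon e^{\nu\theta})$. We have $\operatorname{Re}e^{\nu\theta}=e^{\nu\xi}\sin\nu t\ge0$. Because $\nu>1$, there is a $t_0\in(0,w/2)$ such that $\tau_1t^\nu\le\epsilon\sin\nu t$ for $t\le t_0$. Thus $|D_\epsilon|\le C_1$ for $t\le t_0$.

The remaining half-strip has width $w-2t_0<\pi/\nu$, so the Phragmén–Lindelöf principle applies there. It gives $|D_\epsilon|\le\max(C_1,\sup_{\xi=0}|D|)$. This bound does not depend on $\epsilon$, and letting $\epsilon\to0$ shows that $D$ is bounded for $\xi\ge0$. The factor $\exp(-\epsilon e^{-\nu\theta})$ treats $\xi\le0$ in the same way. This proves (12), including the endpoint $\beta=\beta_*$.

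### Densities

Let $\varepsilon=\sum_{s\ne0}v_se^{s\theta}$ obey (7) and (8). The charges (16) have this form because $\chi_\Lambda(0)=0$. The primitive $\tilde\varepsilon=\sum_sv_se^{s\theta}/s$ obeys (7) term by term. It also obeys (8), as one sees by integrating along the real axis, then vertically up to $|y|\le\pi/2$, and using crossing. Define $q$ by
$$
F^q=\frac{\sum_j\tilde\varepsilon_{a_j}(\theta_j)}{P}\,F^{T^{00}},\qquad P=\sum_jp_{a_j}(\theta_j),\quad E=\sum_jE_{a_j}(\theta_j).\tag{S3}
$$

Conservation of the stress tensor gives $F^{T^{00}}/P=F^{T^{01}}/E$, as in Ref. [23]. A new pole could therefore lie only on the set $P=E=0$. This set has codimension at least two, except for two particles of equal mass with $\theta_1-\theta_2=i\pi$ modulo $2\pi i$. There $\sum_j\tilde\varepsilon_{a_j}$ vanishes for a particle–antiparticle pair. For any other pair $F^{T^{00}}$ vanishes, because the Hamiltonian does not change species. So (S3) has no new poles.

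Division by $P$ preserves the point-like bound, by the maximum principle applied in one rapidity. The multiplier in (S3) is symmetric, periodic and conserved at every vertex. Hence $q$ is of class $\beta$.

In operator form, (S3) reads $i\partial_xq(x)=[Q[\tilde\varepsilon],T^{00}(x)]$. Multiplying by $x$ and integrating gives $\int dx\,q=i[Q[\tilde\varepsilon],B]$, where $B=\int dx\,xT^{00}$ generates boosts. This commutator differentiates the eigenvalue with respect to $\theta$, so $\int dx\,q(x)=Q[\varepsilon]$.

### Decay in position space

This section is not used in the proofs of (i)–(iii). We assume here that the theory is unitary and asymptotically complete, and that $O,O'$ are covariant Wightman fields with polynomial energy bounds. The latter means that $(1+H)^{-n}O(0)(1+H)^{-n}$ is bounded for some $n$. We also assume that $[Q,O]$ commutes with $O'$ at spacelike separation whenever $Q$ is ultra-local.

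Fix $\gamma>\nu$. Let $\Psi_1,\Psi_2$ be in-states whose wave functions are symmetrized finite products of the functions $e^{ik\theta-\cosh\gamma\theta}$, with $k$ real. Such states span a dense subspace. Put
$$
\mathcal C_g(t,x)=\langle\Psi_1|\big[[Q[g],O(t,x)],O'(0)\big]|\Psi_2\rangle.\tag{S4}
$$
We show that $\mathcal C_\varepsilon$ vanishes for $|x|>|t|+|\alpha|$ for the charges (9), and that $\mathcal C_\varepsilon(0,x)=O(e^{-\kappa|x|^\beta})$ for the charges (16). The tool is the standard continuation to complex boosts [24].

Let $0<\eta<\pi/2\gamma$, and let $g$ be analytic for $|y|\le\eta$ with $|g_a|\le Ce^{N|\xi|+\alpha|\operatorname{Im}p_a|}$. Take $x>|t|+\alpha$, the case of negative $x$ being symmetric. In each of the four terms of (S4), insert in-states between $O$ and $O'$ and shift all rapidities by a common $\vartheta$. The matrix elements of the fields change only by spin factors, and for real $\vartheta$ the term is unchanged.

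Continue $\vartheta$ upwards if $O$ stands to the left of $O'$, and downwards otherwise. At $|\operatorname{Im}\vartheta|=y\le\eta$, the translation factor damps an intermediate state of energy $E$ by at least $e^{-(x-|t|)E\sin y}$. This dominates the growth of $g$ and the polynomial energy bounds. On the external states, the translation factor and $g$ grow at most exponentially in the energy, while the wave functions decay like $\exp(-c\sum_jE_j^\gamma)$.

Each term is therefore analytic in $\vartheta$. After smearing in $(t,x)$ it is continuous up to real $\vartheta$, since integration by parts in $t$ trades powers of the intermediate energy for powers of the external energy. It is constant on the real axis, so we may evaluate it at $\vartheta=\pm i\eta$.

For the charges (9), the shifted expression is analytic in $\alpha$ near the real interval $|\alpha|<x-|t|$. Its Taylor coefficients at $\alpha=0$ are double commutators of ultra-local charges, which vanish. It therefore vanishes on the whole interval, which is the first claim.

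For the second claim set $t=0$, $|x|\ge1$ and $b=\frac12|x|\sin\eta$. Since $\sup_E(3bE-cE^\gamma)=O(b^{\gamma/(\gamma-1)})$, the shifted expression gives
$$
|\mathcal C_g(0,x)|\le Ce^{C|x|^{\gamma/(\gamma-1)}}\|g\|_b,\qquad
\|g\|_b=\sup_{a,\xi,\pm}|g_a(\xi\pm i\eta)|\,e^{-bE_a(\xi)}.\tag{S5}
$$

Write (16) as $\varepsilon=\sum_{s\ge1}v_sz^s$ with $z=e^\theta$. It obeys $|\varepsilon|\le Ce^{\tau|z|^\nu}$, and we take $\eta$ small enough that it is bounded for $|y|\le\eta$. Each term of the series is ultra-local. Hence $\mathcal C_\varepsilon=\mathcal C_g$ for $g=\varepsilon-\sum_{s\le S}v_sz^s$ and any integer $S\ge1$.

With $r_0=(S/\tau)^{1/\nu}$, Cauchy's estimate gives $|v_s|\le Ce^Sr_0^{-s}$. For $|z|\le r_0e^{-2}$, summing the tail of the series yields $|g|\le Ce^{-S}$. For larger $|z|$ on the lines $y=\pm\eta$, we bound $\varepsilon$ and the finite sum separately:
$$
|g|\le Ce^{2S+S|z|/r_0}\le Ce^{-S}e^{24S|z|/r_0}.\tag{S6}
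$$
Now $E_a(\xi)\ge m_a|z|/2$ and $S/r_0=\tau^{1/\nu}S^{1/\beta}$. It follows that $\|g\|_b\le Ce^{-S}$ for $S=\lfloor2\kappa|x|^\beta\rfloor$, provided $\kappa>0$ is small enough. Finally, $\gamma>\nu$ implies $\gamma/(\gamma-1)<\beta$, so (S5) gives $\mathcal C_\varepsilon(0,x)=O(e^{-\kappa|x|^\beta})$.
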